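\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mresult}[thm]{Main Result}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\title{Counting Curves with Tangencies on One Projective Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas, Choudhury, Mukherjee and Paul gave a recursive procedure for counting smooth, $1$-nodal and $1$-cuspidal plane curves that are tangent to a line at several points. We give a short proof of their theorem, with a closed formula in each case and a weaker bound on the degree for singular curves. All the tangencies are imposed at once, which yields a projective bundle. The singularity is imposed afterwards, and each point of tangency contributes one correction term. One further local computation counts cuspidal curves with tangencies of arbitrary order.
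\end{abstract}

\section{Introduction}

Fix a line $L$ in the complex projective plane. How many curves of degree $d$ have a prescribed singularity, touch $L$ to orders $k_1,\dots,k_n$ at unspecified points, and pass through the appropriate number of general points? For instance, $60$ cuspidal cubics touch $L$ and pass through six points. For nodal curves the question is settled by the recursion of Caporaso and Harris \cite{CH}. Biswas, Choudhury, Mukherjee and Paul \cite{BCMP} found a different recursion, in which tangencies are created by letting intersection points collide. It handles smooth curves and curves with one node. It also handles curves with one cusp when every $k_i$ equals $1$.

We show that these three problems need no recursion. Let $L=\{Y=0\}$. A form with the required tangencies can be written as
\[
f=Y g+\ell_1^{k_1+1}\cdots\ell_n^{k_n+1}\,u,
\]
where the $\ell_i$ and $u$ are binary forms and the $\ell_i$ are linear. This expression is linear in $(g,u)$, and it makes sense when some of the $\ell_i$ coincide. The curves therefore fill a projective bundle over $L^n$. On that bundle we repeat the classical count of nodes and cusps. The only contributions to be removed come from curves whose singular point is one of the points of tangency.

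\section{Main results}

Let $n\geq1$, let $k_1,\dots,k_n$ be positive integers, and put
\[
k:=k_1+\dots+k_n,\qquad m_i:=k_i+1,\qquad r:=d-k-n,\qquad \delta_d:=\frac{d(d+3)}2 .
\]
We assume throughout that $r\geq0$, as B\'ezout's theorem requires. Consider tuples $(C,p_1,\dots,p_n)$, where $C$ is a curve of degree $d$ and
\begin{equation}\label{contact}
C\cdot L=m_1p_1+\dots+m_np_n+p'_1+\dots+p'_r
\end{equation}
with all $n+r$ points distinct. Let $\sN_d(\sT_{k_1}\dots\sT_{k_n})$ be the number of tuples in which $C$ is smooth and contains $\delta_d-k$ given general points. For $j=1,2$, let $\sN_d(\sA_j\sT_{k_1}\dots\sT_{k_n})$ be the number in which $C$ contains $\delta_d-k-j$ given general points and has exactly one singular point, which lies off $L$ and is a node ($j=1$) or an ordinary cusp ($j=2$). The points of tangency are labelled, as in the intersection numbers of \cite{BCMP}. To forget the labels, divide by the number of permutations fixing $(k_1,\dots,k_n)$. Set
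\[
N:=m_1\cdots m_n\,\frac{(d-k)!}{(d-k-n)!}.
\]

\begin{mresult}\label{main}
For $d\geq k+n$,
\begin{equation}\label{smooth}
\sN_d(\sT_{k_1}\dots\sT_{k_n})=N.
\end{equation}
If moreover $d\geq3$, then
\begin{equation}\label{node}
\sN_d(\sA_1\sT_{k_1}\dots\sT_{k_n})=N\left(3(d-1)^2-(k+n)-\frac{n(d-1)}{d-k}\right),
\end{equation}
and, when $k_1=\dots=k_n=1$,
\begin{equation}\label{cusp}
\sN_d(\sA_2\sT_1\dots\sT_1)=N\left(12(d-1)(d-2)-6n-\frac{6n(d-2)}{d-n}\right).
\end{equation}
\end{mresult}

This contains the main theorem of \cite{BCMP}, namely Main Result 2.1 there, which computes the three numbers for $d>n+k-1$, $d>n+k$ and $d>2n+2$ respectively. Its proof also yields intersection numbers with a moving line, and we recover these in Section~\ref{moving}. The other two main results of \cite{BCMP} are new derivations of previously known numbers, and we do not treat them.

Our argument also removes the restriction to first-order tangencies in the cuspidal case.

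\begin{mresult}\label{extra}
Put $c_i:=3m_i$ if $m_i\neq3$, and $c_i:=8$ if $m_i=3$. For $d\geq\max(k+n,3)$,
\[
\sN_d(\sA_2\sT_{k_1}\dots\sT_{k_n})
=N\left(12(d-1)(d-2)-\sum_{i=1}^n c_i\left(1+\frac{2(d-2)}{m_i(d-k)}\right)\right).
\]
\end{mresult}

\section{Comparison with earlier methods}

Formula \eqref{smooth} is classical. It is the genus zero case of de Jonqui\`eres' formula, or equivalently Hilbert's formula for the degree of a coincident root locus \cite{Hi,FNR}. Parametrizing such a locus by the factors of the form is the classical idea behind our bundle. Rajan \cite{Ra} treats these loci in families, also without treating the diagonals separately.

Formula \eqref{node} is known as well. It is the first relative node polynomial, implicit in the work of Fomin and Mikhalkin \cite{FM} and explicit in that of Block \cite{Bl}. That derivation enumerates floor diagrams and rests on the tropical correspondence theorem. The numbers also follow from \cite{CH}, whose proof analyses degenerations of generalized Severi varieties. Neither method covers cusps. Tzeng \cite{Tz} proves that universal polynomials exist for general singularities and tangencies, under an ampleness hypothesis. We have not found the closed formula \eqref{cusp} for general $n$, or Main Result~\ref{extra}, in the literature.

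In \cite{BCMP} the singularity is imposed first, and the contact with $L$ is built up one point at a time. Collisions push the singular point onto $L$. This creates auxiliary families, such as nodal curves with a branch tangent to $L$, which need their own recursions. In all, the argument uses thirteen identities between cycles and five transversality statements. We impose the conditions in the opposite order. Main Result~\ref{main} then needs one identity between cycles for the node and one for the cusp.

The closest precursor of our correction terms is due to Paul \cite{Pa}, who treats a single first-order tangency by subtracting from an Euler class the curves that are singular on $L$. The multiplicities $2$ and $3$ that we find for $m_i=2$ appear there and in \cite{BCMP}. Detecting a node by the partial derivatives, and a cusp by the degeneration of the quadratic term, is standard; see \cite[Chapters 7 and 11]{EH}. No result of the papers discussed in this section is used in our proofs.

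\section{Some facts from intersection theory}

Let $V_e$ be the space of forms of degree $e$ in $X,Y,Z$, and let $h$ be the hyperplane class of $\DD_d:=\PP(V_d)$. For an $e$-dimensional cycle $\gamma$ on a projective variety mapping to $\DD_d$, we write $\deg\gamma:=\int_\gamma h^e$. Besides Bertini's theorem, we use three textbook facts.
\begin{itemize}
\item[(a)] If $E$ is a subbundle of the trivial bundle with fibre $V_d$, and $\pi$ is the projection from the bundle $\PP(E)$ of lines in $E$ to the base, then $\pi_*\sum_j h^j=c(E)^{-1}$ \cite[\S\S3.1--3.2]{Fu}.
\item[(b)] Suppose that a section of a rank $e$ bundle on a pure-dimensional Cohen--Macaulay scheme vanishes in codimension $e$. Then its zero scheme is Cohen--Macaulay, and the cycle of that scheme represents the top Chern class \cite[\S14.1]{Fu}.
\item[(c)] Let $B$ be an irreducible component of a Cohen--Macaulay subscheme $S$ of a smooth variety. The multiplicity of $B$ in $[S]$ is the length of the intersection of $S$ with a \emph{slice}, that is, a germ of submanifold of complementary dimension which is transverse to $B$ at a general point \cite[\S\S7.1, 8.2]{Fu}.
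\end{itemize}
The following standard lemma turns degrees into counts.

\begin{lmm}\label{count}
Let $M$ be an irreducible projective variety of dimension $e$ with a morphism to $\DD_d$. Let $U\subset M$ be a dense constructible subset whose curves are reduced. Then the number of points of $U$ whose curves contain $e$ given general points is $\deg[M]$.
\end{lmm}

\begin{proof}
Let $I\subset M\times(\PP^2)^e$ be defined by $f(z_1)=\dots=f(z_e)=0$. Choose a smooth dense open subset $U'$ of $M$ inside $U$. Let $I'\subset I$ be the part over $U'$ where each $z_j$ is a smooth point of the curve. Then $I'$ is smooth of dimension $2e$, and $\dim(I\setminus I')<2e$. By generic smoothness, a general fibre of $I\to(\PP^2)^e$ is finite, reduced and contained in $I'$. This fibre is an intersection of $e$ divisors of class $h$ in $M$.
\end{proof}

\section{The bundle of tangent curves}

Let $W_e$ be the space of forms of degree $e$ in $X,Z$. For $p=(p_1,\dots,p_n)\in L^n$, choose a nonzero $\ell_i\in W_1$ vanishing at $p_i$, and put $P:=\prod_i\ell_i^{m_i}$. The forms of degree $d$ whose restriction to $L$ is divisible by $P$ make up the space
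\[
E_p=YV_{d-1}\oplus PW_r .
\]
We write its elements as $f=Yg+Pu$. The line spanned by $\ell_i$ is the fibre of $\OO(-1)$ on the $i$-th factor of $L^n$. Hence the spaces $E_p$ form a vector bundle
\[
E\cong\OO^{\oplus\binom{d+1}2}\oplus\OO(-m_1,\dots,-m_n)^{\oplus(r+1)}
\]
on the whole of $L^n$. Define $\sT:=\PP(E)\subset\DD_d\times L^n$. It is a smooth irreducible projective variety of dimension $\delta_d-k$. Let $a_i$ be the pullback of the class of a point on the $i$-th copy of $L$, so that $a_i^2=0$.

\begin{lmm}\label{degrees}
We have $\deg[\sT]=N$ and $\deg(a_i\cdot[\sT])=\dfrac{N}{m_i(d-k)}$.
\end{lmm}

\begin{proof}
Put $\eta:=\sum_i m_ia_i$. Then $c(E)^{-1}=(1-\eta)^{-r-1}=\sum_s\binom{r+s}{s}\eta^s$. By (a), the two degrees are
\[
\binom{r+n}{n}\,n!\prod_j m_j\qquad\text{and}\qquad\binom{r+n-1}{n-1}\,(n-1)!\prod_{j\neq i}m_j .
\]
Now use $r+n=d-k$.
\end{proof}

\section{Counting smooth curves with tangencies}

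Suppose that the $p_i$ are distinct. They are the only base points of $E_p$, and a general form $Yg$ is smooth at each of them. By Bertini's theorem, a general member of $E_p$ is smooth. It satisfies \eqref{contact} because its component $u$ is general. The tuples to be counted are thus dense in $\sT$, and \eqref{smooth} follows from Lemmas \ref{count} and \ref{degrees}.

\section{Counting nodal curves with tangencies}

From now on $d\geq3$. Write points of $\sT\times\PP^2$ as $(f,p,q)$, and let $b$ be the hyperplane class of the last factor. Codimensions are taken in $\sT\times\PP^2$. Let $\sS_1$ be the subscheme
\[
f_X(q)=f_Y(q)=f_Z(q)=0 .
\]
Each equation is a section of a line bundle of class $h+(d-1)b$. By Euler's identity, the ideal of $\sS_1$ in an affine chart is $(f,f_x,f_y)$. Let $\sA_1$ be the closure of $\sS_1\cap\{q\notin L\}$, and define
\[
\sB_i:=\{q=p_i,\ g(q)=0\}\quad(1\leq i\leq n),\qquad \sB_0:=\{q\in L,\ u(q)=g(q)=0\}.
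\]
Each of these $n+1$ sets is a projective bundle over $L^n$ or $L^n\times L$. Each is smooth and irreducible of codimension three.

\begin{prp}\label{nodeprp}
The variety $\sA_1$ is irreducible, and the nodal tuples to be counted are dense in it. The scheme $\sS_1$ has codimension three, and
\[
[\sS_1]=[\sA_1]+\sum_{i=1}^n m_i[\sB_i]+R_1,
\]
where $\deg R_1=0$. If $r>0$, then $R_1=0$.
\end{prp}

\begin{proof}
\emph{Off the line.} In the chart $Y=1$, the summand $YV_{d-1}$ consists of all polynomials of degree at most $d-1$, and $d-1\geq2$. So Taylor expansion at $q$ to second order is a surjection
\begin{equation}\label{jet}
E\longrightarrow\OO^{\oplus6}
\end{equation}
of vector bundles over $L^n\times(\PP^2\setminus L)$. Over this base, $\sS_1$ is therefore a projective subbundle of codimension three. In particular it is reduced and irreducible there.

Fix distinct points $p_i$ and a point $q\notin L$. Choose the coordinates $X,Z$ to vanish at $q$; this does not change $E_p$. Take $\ell\in W_1$ vanishing at no $p_i$, and consider
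\[
\Lambda:=Y\ell^2V_{d-3}+PW_r\subset E_p .
\]
Its members are singular at $q$, with quadratic term a multiple of $\ell^2$. Its base points are $q,p_1,\dots,p_n$, and the member $Y\ell^{d-1}$ is smooth at every $p_i$. Also, $u$ takes every value on $\Lambda$. Bertini's theorem now gives the following.
\begin{itemize}
\item[$(*)$] In any linear system between $\Lambda$ and $E_p$, a general member is smooth away from $q$ and satisfies \eqref{contact}.
\end{itemize}
Apply this to the system of all $f\in E_p$ that are singular at $q$. It contains $Y^{d-2}XZ$, so its general member has a node at $q$. This proves the density.

\emph{On the line.} Near a point of $L$ we always use affine coordinates in which $L=\{y=0\}$. For $q\in L$ we have $f(q)=P(q)u(q)$ and $f_y(q)=g(q)$. Hence, as sets,
\begin{equation}\label{online}
\sS_1\cap\{q\in L\}\subset\sB_0\cup\sB_1\cup\dots\cup\sB_n .
\end{equation}
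Thus $\sS_1$, being defined by three equations, has pure codimension three. It contains $\sB_1,\dots,\sB_n$ because $m_i\geq2$. On $\sB_0$ we have $f_x(q)=P(q)u_x(q)$. If $r>0$, this is not identically zero, so $\sB_0$ is not a component. If $r=0$, then $u=0$ on $\sB_0$. In that case $p$ can be moved freely without changing the curve, so $\deg[\sB_0]=0$.

\emph{The multiplicity.} Let $(\phi,p,p_i)$ be a general point of $\sB_i$, with $i\geq1$. Put $p_i$ at the origin and write $m:=m_i$. Then $\phi(x,0)$ has order exactly $m$. Since $xy,y^2\in E_p$, the quadratic part $Ax^2+Bxy+Cy^2$ of $\phi$ satisfies $B\neq0$ and $B^2\neq4AC$. Keep $p$ fixed and take the slice
\[
f=\phi+sy,\qquad q=(x,y).
\]
The equation $f_y=0$ eliminates $s$. The other two equations become $\phi_x=\psi=0$, where
\begin{equation}\label{psi}
\psi:=\phi-y\phi_y=x^m\alpha(x)-y^2\beta(x,y),\qquad\alpha(0)\neq0,\quad\beta(0)=\tfrac12\phi_{yy}(0).
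\end{equation}
As $B\neq0$, the curve $\phi_x=0$ is a graph $y=O(x^{m-1})$. If $m\geq3$, then $2m-2>m$, so $\psi$ has order $m$ on it. If $m=2$, the graph is $y=-2Ax/B+\cdots$, and on it $\psi=A(1-4AC/B^2)x^2+\cdots$ has order $2$. By (b) and (c), the multiplicity of $\sB_i$ is $m$.
\end{proof}

By (b), $\sS_1$ has class $(h+(d-1)b)^3$. Taking the coefficient of $b^2$ gives $\deg[\sS_1]=3(d-1)^2N$. For $i\geq1$, the variety $\sB_i$ projects isomorphically onto the divisor $g(p_i)=0$ in $\sT$, whose class is $h+(d-1)a_i$. Lemmas \ref{count} and \ref{degrees} now give
\[
\sN_d(\sA_1\sT_{k_1}\dots\sT_{k_n})=\deg[\sA_1]=3(d-1)^2N-\sum_{i=1}^n m_iN\left(1+\frac{d-1}{m_i(d-k)}\right),
\]
which is \eqref{node}.

\section{Counting cuspidal curves with tangencies}

Modulo the ideal $(f,f_x,f_y)$, the second derivatives of $f$ transform as a quadratic form on $T\PP^2$ with values in a line bundle of class $h+db$. So on the scheme $\sS_1$ the Hessian
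\[
H:=f_{xx}f_{yy}-f_{xy}^2
\]
is a section of a line bundle of class $2(h+db)-6b=2(h+(d-3)b)$. Let $\sS_2\subset\sS_1$ be its zero scheme, and let $\sA_2$ be the closure of $\sS_2\cap\{q\notin L\}$. For $i\geq1$, let $\sC_i$ be the zero scheme of $H$ on $\sB_i$.

\subsection{Tangencies of first order}

We allow arbitrary $m_i$ in the next statement, since the proof is the same.

\begin{prp}\label{cuspprp}
The variety $\sA_2$ is irreducible, and the cuspidal tuples to be counted are dense in it. The scheme $\sS_2$ has codimension four, and
\[
[\sS_2]=[\sA_2]+\sum_{i=1}^n\mu_i[\sC_i]+R_2
\]
for some rational numbers $\mu_i$, where $\deg R_2=0$. If $r>0$, then $R_2=0$. If $m_i=2$, then $\mu_i=3$.
\end{prp}

\begin{proof}
\emph{Off the line.} By \eqref{jet}, over $L^n\times(\PP^2\setminus L)$ the scheme $\sS_2$ is a locally trivial bundle of quadrics of rank three. So it is reduced and irreducible of codimension four there. At a general point the $p_i$ are distinct, and the quadratic term of $f$ at $q$ is $\ell^2$, where $\ell$ vanishes at no $p_i$. Apply $(*)$ to the system of all $f\in E_p$ that are singular at $q$ with quadratic term a multiple of $\ell^2$. This system contains $Y^{d-2}\ell^2+Y^{d-3}\ell_1^3$. (For $d=3$, note that $n=1$ and $\ell_1^3\in PW_r$.) Hence its general member has an ordinary cusp at $q$, which proves the density.

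\emph{On the line.} Let $(f,p,q)\in\sS_1\cap\sB_i$, with $0\leq i\leq n$, and centre the coordinates at $q$. The points $(f+txy,p,q)$ lie in the same set, and along them $H$ is a polynomial in $t$ with leading term $-t^2$. So the equation $H=0$ lowers the dimension of each $\sS_1\cap\sB_i$, and of each of its fibres over $L^n$. By \eqref{online}, $\sS_2$ has pure codimension four. If $r>0$, then $\sS_2\cap\sB_0$ has codimension at least five and contains no component. If $r=0$, its components have degree zero, again because $p$ moves freely.

For $i\geq1$, the divisor $\sC_i\subset\sB_i$ contains no fibre, so each of its components dominates $L^n$. If $m_i=2$, then $f_{xx},f_{xy},f_{yy}$ are independent linear forms on a general fibre of $\sB_i$, and so $\sC_i$ is reduced and irreducible. If $m_i\geq3$, then $H=-f_{xy}^2$ on $\sB_i$, and so $[\sC_i]=2[\sC_i']$ for the projective subbundle $\sC'_i:=\sB_i\cap\{f_{xy}=0\}$. This gives the decomposition.

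\emph{The multiplicity for $m_i=2$.} Let $(\phi,p,p_i)$ be a general point of $\sC_i$, with $p_i$ at the origin. Since $\phi_{xx}(0)\neq0$, we may take the slice
\[
f=\phi+sy+ty^2,\qquad q=(x,y).
\]
The Morse lemma with parameter $y$ gives local coordinates $(\xi,y)$ in which $\phi=\xi^2+y^3w(y)$. Here $w(0)\neq0$, because we can add any multiple of $y^3$ to $\phi$ without leaving $\sC_i$. Put $F(y):=sy+ty^2+y^3w(y)$. On the slice, the ideal of $\sS_2$ is $(\xi,F,F',F'')$. The equations $F'=F''=0$ eliminate $s$ and $t$, and the equation $F=0$ becomes
\[
0=F-yF'+\tfrac12y^2F''=w(0)y^3+O(y^4).
\]
By (b) and (c), $\mu_i=3$.
\end{proof}

By (b), $\sS_2$ has class $2(h+(d-3)b)(h+(d-1)b)^3$. The image of $\sC_i$ in $\sT$ has class $2(h+(d-3)a_i)(h+(d-1)a_i)$. Lemmas \ref{count} and \ref{degrees} give
\begin{equation}\label{cuspgen}
\sN_d(\sA_2\sT_{k_1}\dots\sT_{k_n})=12(d-1)(d-2)N-\sum_{i=1}^n2\mu_iN\left(1+\frac{2(d-2)}{m_i(d-k)}\right).
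\end{equation}
For $m_i=2$, $\mu_i=3$ and $k=n$, this is \eqref{cusp}. The proof of Main Result~\ref{main} is complete.

\subsection{Tangencies of higher order}

Main Result~\ref{extra} follows from \eqref{cuspgen} and the next lemma.

\begin{lmm}
If $m:=m_i\geq3$, then $2\mu_i=\min(4m-4,3m)=c_i$.
\end{lmm}

\begin{proof}
The number $2\mu_i$ is the multiplicity of $\sC'_i$ in $[\sS_2]$. Let $(\phi,p,p_i)$ be a general point of $\sC_i'$, and define $\psi,\alpha,\beta$ by \eqref{psi}. Then $\alpha_0:=\alpha(0)$ and $\beta(0)$ are nonzero. Adding a multiple of $x^2y$ to $\phi$ changes $\kappa:=\phi_{xxy}(0)$ and leaves $\psi$ unchanged. So $\kappa$ is general for the given $\psi$.

Take the slice $f=\phi+sy+txy$, $q=(x,y)$. Eliminate $s$ by means of $f_y=0$, and use $\tau:=f_{xy}$ as a coordinate in place of $t$. Since $\psi=f-yf_y$ and $\psi_x=f_x-y\tau$, the remaining equations are
\[
\psi=0,\qquad\tau^2=\phi_{xx}\phi_{yy},\qquad\psi_x+y\tau=0 .
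\]
By Weierstrass preparation, the first two define an algebra that is free of rank four over $\CC\{x\}$. The length we want is the order in $x$ of the norm of $\psi_x+y\tau$. This norm is the product of the values of
\[
G:=\psi_x^2-y^2\phi_{xx}\phi_{yy}
\]
at the two Puiseux roots $y(x)$ of $\psi$. Both roots have order $m/2$, and along either of them
\begin{gather*}
\psi_x=m\alpha_0x^{m-1}(1+o(1)),\qquad y^2\phi_{yy}=2\alpha_0x^m(1+o(1)),\\
\phi_{xx}=m(m-1)\alpha_0x^{m-2}(1+o(1))+\kappa y\,(1+o(1)).
\end{gather*}
Therefore
\[
G=-m(m-2)\alpha_0^2\,x^{2m-2}(1+o(1))-2\kappa\alpha_0\,x^my\,(1+o(1)).
\]
The two terms have orders $2m-2$ and $3m/2$. These agree only for $m=4$, and then there is no cancellation because $\kappa$ is general. So the norm has order $2\min(2m-2,3m/2)$.
\end{proof}

\section{Letting the line move}\label{moving}

Let $L$ vary in the dual plane $\DD_1$, with hyperplane class $\lambda$. Then $L^n$ is replaced by the subvariety of $\DD_1\times(\PP^2)^n$ on which every $p_i$ lies on $L$. Its class is $\prod_i(\lambda+a_i)$, where $a_i$ now denotes the hyperplane class of the $i$-th plane.

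The bundle $E$ has the subbundle $YV_{d-1}$ with quotient $PW_r$, where $Y$ is an equation of $L$ and $W_r=V_r/YV_{r-1}$. The form $Y$ spans a line bundle of class $-\lambda$. The form $\ell_i$ spans the kernel of evaluation at $p_i$ on $W_1$, which has class $\lambda-a_i$. With $\eta:=\sum_im_i(a_i-\lambda)$, we get
\[
c(E)=(1-\lambda)^{\binom{d+1}2}(1-\eta)^{\binom{r+2}2}(1-\eta-\lambda)^{-\binom{r+1}2}.
\]
By (a), this gives all intersection numbers of $h,\lambda,a_1,\dots,a_n$ on $\sT$.

All our spaces are locally trivial over $\DD_1$, so Propositions \ref{nodeprp} and \ref{cuspprp} hold in the family. The normal direction to $L$ at $p_i$ has class $\lambda+a_i$, whence
\[
[\sB_i]=(a_i^2+a_ib+b^2)\,(h+(d-1)a_i-\lambda).
\]
For $r>0$ we obtain, on $\sT\times\PP^2$,
\begin{align*}
[\sA_1]&=(h+(d-1)b)^3-\sum_{i=1}^nm_i[\sB_i],\\
[\sA_2]&=(h+(d-3)b)\Bigl(2(h+(d-1)b)^3-\sum_{i=1}^nc_i[\sB_i]\Bigr).
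\end{align*}
These formulas determine the intersection numbers with conditions on the line, the points of tangency and the singular point.

\section{Checks in low degree}

The following checks are not used in the proofs.

\subsection{Smooth and nodal curves}

Take $(k_1,k_2,k_3)=(1,1,2)$ and divide by $2$ to forget the labels. Formula \eqref{smooth} gives $36$, $144$ and $360$ for $d=7,8,9$. Formula \eqref{node} gives $3420$ and $19404$ for $d=7,8$. For nodal cubics through eight points tangent to a line of a pencil, Section~\ref{moving} gives $12\cdot6-2(6+2\cdot5-4)=48$. All these values agree with those in \cite[Section 11]{BCMP}.

For $d=8$ and orders $(1,1,2)$, with the line and the first point of tangency fixed, we find
\[
\deg(a_1\cdot[\sA_1])=(147-7)\cdot36-7(2\cdot6+3\cdot4)=4872 .
\]
The value printed in \cite{BCMP} is $4912$. This appears to be a misprint, since the floor diagram formula \cite[Section 2]{Bl} shows that the number is divisible by $m_2m_3=6$.

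\subsection{Cuspidal curves}

For $n=1$, formula \eqref{cusp} equals $24(d-1)^2(d-2)-3(8d-12)$, in agreement with \cite{Pa}. For $d=3$ this is $60$.

Main Result~\ref{extra} gives $32$ cuspidal cubics through five points with $L$ as flex tangent. This tests the exceptional value $c_i=8$, and it can be seen directly. Put $L$ at infinity. The cubics are then $v^3=w^2$, with $v$ and $w$ affine functions. At the five points, $v$ and $w$ take values $t_j^2$ and $t_j^3$. The values of an affine function at five general points satisfy two linear relations, so $[t_1:\dots:t_5]\in\PP^4$ lies on two quadrics and two cubics. Of the $36$ solutions, the constant one $[1:\dots:1]$ accounts for four, which leaves $32$.

\end{document}
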